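\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{examp}{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\Diff}{\mathrm{Diff}}

\begin{document}

\title{On weakly locally SIN Polish groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Polish group with a complete left-invariant metric
which contains, as closed subgroups, all locally compact Polish groups,
all Polish Banach--Lie groups, all Polish groups with a bi-invariant
metric, and the diffeomorphism groups of all closed smooth manifolds.
The group is a universal member of a larger class, that of the weakly
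locally SIN groups. Its balanced rank is $3$, the least possible value.
\end{abstract}

\maketitle


\section{Introduction}

\noindent \textbf{(A)} A Polish group is called \textit{CLI} if its
topology is induced by a complete left-invariant metric. Locally compact
Polish groups are CLI. So are the Polish \textit{SIN} groups, that is,
those with a compatible bi-invariant metric. The class is a natural
setting for extending the dynamics of locally compact groups, as was
shown by H. Becker \cite{Be}, but questions of universality are
delicate in it. While V. V. Uspenskij \cite{U} found a Polish group
containing every Polish group, M. Malicki \cite{Ma} proved, in answer to a
question of Becker, that no CLI group contains every CLI group. In the
positive direction, S. A. Shkarin \cite{Sh} constructed a universal abelian
Polish group, and M. Doucha \cite{Do} a universal Polish SIN group.
\medskip

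\noindent \textbf{(B)} The theorems of Malicki and Doucha leave open the
problem of deciding which classes of Polish groups fit inside a single CLI
group. A necessary condition is provided by the \textit{balanced rank} of
S. Allison and A. Panagiotopoulos \cite{AP}. This ordinal does not increase
on passing to closed subgroups, it is countable exactly for CLI groups,
and it is bounded on every analytic class of CLI groups. One would like
to know whether a bound on the rank is also sufficient. The analogous
problem for Banach spaces is the subject of the work of S. A. Argyros and
P. Dodos \cite{AD}.

The groups of rank at most $2$ are the SIN groups, so Doucha's theorem
settles that case. The first case beyond it is the class of locally
compact Polish groups, all of which have rank at most $3$ (see \cite{AP}).
No SIN group contains them all, because $\mathrm{SL}_2(\rr)$ is not SIN. No
locally compact Polish group does either (see the discussion in \cite{Do});
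by a recent result of R. Tucker-Drob \cite{TD}, such a group cannot even
contain all finitely generated groups coarsely. To our knowledge, it has
been unknown whether some CLI group contains them all, although we have not
seen this question recorded in print. We answer it affirmatively, and for a
much larger class.

A subset $A$ of a topological group is \textit{thin} if for every identity
neighborhood $V$ there is an identity neighborhood $V'$ with
$aV'a^{-1}\subseteq V$ for all $a\in A$. A group with a thin identity
neighborhood is called \textit{locally SIN}. These groups were studied,
as ``locally uniform'' groups, by P. Enflo \cite{E} and more recently by
C. Rosendal \cite{R}. We relax this notion as follows.
\begin{defn}
\label{d1} A continuous homomorphism $\pi:G\to K$ between Polish groups is
thin if $\pi(W)$ is thin in $K$ for some identity neighborhood $W$ of $G$.
A Polish group $G$ is weakly locally SIN if there are thin homomorphisms
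$\pi_j:G\to K_j$ $(j\in\nn)$ such that $g\mapsto(\pi_j(g))_j$ is an embedding
of $G$ into $\prod_j K_j$.
\end{defn}
Our main result is that this class has a universal member.
\begin{thm}
\label{main} There exists a weakly locally SIN Polish group $H$ such that
every weakly locally SIN Polish group is isomorphic to a closed subgroup
of $H$.
\end{thm}
\begin{cor}
\label{maincor} There exists a CLI Polish group of balanced rank $3$ which
contains every locally SIN Polish group as a closed subgroup. In particular,
it contains every locally compact Polish group, every Polish SIN group and
every Polish Banach--Lie group. It also contains $\Diff^\infty(M)$ for every
closed smooth manifold $M$.
\end{cor}
The value $3$ is optimal, again because of $\mathrm{SL}_2(\rr)$. Two related
problems are not settled here. We do not know whether every class of bounded
rank embeds into one CLI group, or whether some group which is itself locally
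SIN contains all locally SIN Polish groups.
\medskip

\noindent \textbf{(C)} We code each weakly locally SIN group by a double
sequence of subsets of a free group, and we form the free product of one copy
of the free group for each code. There are continuum many factors. To obtain
a separable group, we declare corresponding generators of two factors to be
close whenever their codes are close. This idea comes from Doucha's
construction \cite{Do}, which rests on the metrics of M. I. Graev \cite{Gr}
and on their extension to free products by K. Slutsky \cite{Sl}. Those metrics
are bi-invariant, which ours cannot be. We therefore attach a cost to
conjugation, as L. Ding and S. Gao did for free groups \cite{DG}. Our use of
non-crossing partitions also follows \cite{DG} and \cite{Sl}.
\medskip

\noindent \textbf{(D)} Two points then have to be established.
\medskip

(1) No factor collapses (Theorem \ref{lower}). For this, we regard two codes
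as close when the same small systems of conditions can be \textit{solved} in
both. This allows us to move conjugating elements, as well as generators, from
one factor to another.
\medskip

(2) The resulting group is weakly locally SIN, and hence CLI (Theorem
\ref{thin}). This is not automatic: among the completions of the Ding--Gao
metrics there are groups having every Polish group as a quotient \cite{Di}.
We use a sequence of metrics, each so much larger than the preceding one that
an element of its unit ball is approximated, in the preceding metric, by a word
of bounded length.

\subsection{General notation and terminology} We write $\nn=\{0,1,2,\dots\}$.
An \textit{embedding} is an isomorphism of topological groups onto a subgroup.
The range of an embedding between Polish groups is closed. A \textit{length}
on a group is a non-negative function $M$ with $M(1)=0$, $M(x^{-1})=M(x)$ and
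$M(xy)\leq M(x)+M(y)$. If every inner automorphism is continuous for the
pseudometric $M(x^{-1}y)$, then this pseudometric defines a group topology.

We use the following standard facts about completions (see \cite{AT},
\cite{Ga}). In a Polish group, every sequence which is both left and right
Cauchy converges, and the group is CLI if and only if every left Cauchy
sequence converges. Every separable metrizable group is a dense subgroup of a
Polish group, its \textit{Ra\u{\i}kov completion}, to which any compatible
length extends as a compatible length. An isomorphism between dense subgroups
of two Polish groups extends to an isomorphism of these groups.

Compact sets are thin. If $A$ and $A'$ are thin, then so are $A\cup A'$ and
$AA'$. Finally, by \cite{AP}, a Polish group $G$ has rank at most $3$ if and
only if for every identity neighborhood $V$ there is an identity neighborhood
$W$ with the following property: for every $g\in G$ there is an identity
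neighborhood $W'$ such that $hW'h^{-1}\subseteq V$ for all $h\in gWg^{-1}$.

\subsection{Words and partitions} Two disjoint sets of integers $I$ and $J$
\textit{cross} if there are $b<b'$ in $J$ such that some point of $I$ lies
between $b$ and $b'$ and some point of $I$ does not. This relation is symmetric.
A partition of $\{1,\dots,\ell\}$ is \textit{non-crossing} if no two of its
blocks cross.
\begin{fact}
\label{f1} Let $I$ and $I'$ be distinct blocks of a non-crossing partition.
\begin{enumerate}
\item[(i)] If $\min I<\min I'$, then no point of $I$ lies between two points
of $I'$.
\item[(ii)] If $i\in I$ and $i+1\in I'$ for some $i$, then the partition remains
non-crossing when $I$ and $I'$ are replaced by $I\cup I'$.
\end{enumerate}
\end{fact}
\begin{proof}
For (i), note that $\min I$ does not lie between two points of $I'$. For (ii),
let $b<b'$ belong to a third block. Each of $I$ and $I'$ lies either entirely
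inside or entirely outside the interval $(b,b')$. The points $i$ and $i+1$ are
both inside or both outside. Hence $I\cup I'$ lies entirely inside or entirely
outside.
\end{proof}
Let $F$ be a group and $\ccc$ a set, whose members we call \textit{colors}. For
each $c\in\ccc$ take a copy $F^c=\{x^c:x\in F\}$ of $F$, and let $\Gamma$ be the
free product of these copies. A \textit{letter} of color $c$ is a symbol $x^c$
with $x\in F$; we allow $x=1$. A \textit{word} is a finite sequence of letters,
and its \textit{value} is the product of its letters in $\Gamma$. By a
\textit{partition of the word} $x_1^{c_1}\cdots x_\ell^{c_\ell}$ we mean a
non-crossing partition of $\{1,\dots,\ell\}$ such that $c_i$ is constant on each
block. The \textit{product} of a block $\{i_1<\dots<i_t\}$ is the element
$x_{i_1}\cdots x_{i_t}$ of $F$.
\begin{fact}
\label{f2} A word with value $1$ has a partition all of whose blocks have
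product $1$.
\end{fact}
\begin{proof}
We use induction on the length of the word. By the normal form theorem, a
non-empty word with value $1$ contains either a letter $1^c$ or two adjacent
letters of the same color. In the first case we remove the letter, apply the
inductive hypothesis, and restore the letter as a singleton block. In the second
case we multiply the two letters, apply the inductive hypothesis, and put both
in the block that contains their product.
\end{proof}


\section{Coding weakly locally SIN groups by filtrations}

From now on $F$ is the free group on the generators $a_1,a_2,\dots$. In this
section we replace weakly locally SIN groups by the following combinatorial
objects.
\begin{defn}
\label{d2} Let $(U_{j,n})_{j,n\in\nn}$ be a family of subsets of $F$, and set
\begin{equation}
\label{eA} A_{j,n}=U_{j+1,0}\cup\{a_i,a_i^{-1}:1\leq i\leq n\}.
\end{equation}
The family is a filtration if the following hold for all $j,n\in\nn$.
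\begin{enumerate}
\item[(F1)] $U_{j,n}$ is symmetric and $1\in U_{j+1,n}\subseteq U_{j,n}$.
\item[(F2)] $U_{j,n+1}U_{j,n+1}\subseteq U_{j,n}$.
\item[(F3)] $gU_{j,n+1}g^{-1}\subseteq U_{j,n}$ for every $g\in A_{j,n}$.
\end{enumerate}
\end{defn}
In a filtration the sets $U_{j,n}$ decrease in both indices. The sets $A_{j,n}$
are symmetric, decrease in $j$ and increase in $n$.
\begin{prop}
\label{code} Let $G$ be a weakly locally SIN Polish group and $q:F\to G$ a
homomorphism with dense range. Then $G$ has a base $(V_{j,n})_{j,n\in\nn}$ of
identity neighborhoods such that the sets $U_{j,n}=q^{-1}(V_{j,n})$ form a
filtration.
\end{prop}
Before proving this, we record the basic properties of the class.
\begin{lem}
\label{basic} The following hold.
\begin{enumerate}
\item[(i)] Locally SIN Polish groups are weakly locally SIN. Closed subgroups
and countable products of weakly locally SIN groups are weakly locally SIN.
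\item[(ii)] If $M$ is a closed smooth manifold, then $\Diff^\infty(M)$ is weakly
locally SIN.
\item[(iii)] Every weakly locally SIN Polish group is CLI and has rank at
most $3$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The identity map of a locally SIN group is thin. A continuous homomorphism
followed by a thin one is thin, and we apply this to inclusions and to
coordinate projections.

(ii) The group $\Diff^\infty(M)$ embeds diagonally into the product of the
Polish groups $\Diff^k(M)$, $k\geq 1$. By the Arzel\`{a}--Ascoli theorem, a
sufficiently small $C^{k+1}$-neighborhood of the identity is relatively compact
in $\Diff^k(M)$. So each of the inclusions is thin.

(iii) Let $(\pi_j)$ be as in Definition \ref{d1}, and let $\pi_j(W_j)$ be thin,
where $W_j$ is an identity neighborhood. Let $(g_n)$ be left Cauchy and fix $j$.
For some $n_0$ we have $g_n\in g_{n_0}W_j$ whenever $n\geq n_0$. Hence the set
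$\{\pi_j(g_n):n\in\nn\}$ is thin, and so
\[ \pi_j(g_ng_m^{-1})=\pi_j(g_m)\,\pi_j(g_m^{-1}g_n)\,\pi_j(g_m)^{-1}
\longrightarrow 1 \quad\text{as } m,n\to\infty. \]
As $j$ was arbitrary, $(g_n)$ is right Cauchy. Therefore it converges.

Next let $V$ be an identity neighborhood of $G$. There is $j$ such that, setting
$\pi=(\pi_0,\dots,\pi_j)$, we have $\pi^{-1}(O)\subseteq V$ for some identity
neighborhood $O$. Let $W=W_0\cap\dots\cap W_j$. For every $g\in G$ the set
$\pi(gWg^{-1})$ is thin, so it conjugates some identity neighborhood $O'$ into
$O$. Then $W'=\pi^{-1}(O')$ satisfies $hW'h^{-1}\subseteq V$ for all
$h\in gWg^{-1}$.
\end{proof}
\begin{examp}
By Lemma \ref{basic}(i), the group $\mathrm{SL}_2(\rr)^\nn$ is weakly locally
SIN. It is not locally SIN, since each of its identity neighborhoods contains
a copy of $\mathrm{SL}_2(\rr)$.
\end{examp}
\begin{examp}
Not every CLI group is weakly locally SIN. Let the circle group $\mathbb{T}$ act
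on complex $\ell_2$ by $z\cdot e_n=z^ne_n$ $(n\geq 1)$, and consider the CLI
group $\ell_2\rtimes\mathbb{T}$. Choose $z_n\to 1$ with $z_n^n=-1$. The
commutator of $e_n/(2m)$ with $z_n$ is $e_n/m$. If $\pi$ is thin, then for a fixed
large $m$ this gives $\pi(e_n/m)\to 1$, and hence $\pi(e_n)\to 1$. But $(e_n)$
does not converge to the identity.
\end{examp}
\begin{proof}[Proof of Proposition \ref{code}]
Let $\pi_j:G\to K_j$ be as in Definition \ref{d1}. Replacing $\pi_j$ by
$(\pi_0,\dots,\pi_j)$, which is again thin, we may assume two things. First,
$\pi_j=p_j\circ\pi_{j+1}$ for some continuous homomorphism $p_j:K_{j+1}\to K_j$.
Second, every identity neighborhood of $G$ contains, for all large $j$, the
preimage under $\pi_j$ of an identity neighborhood of $K_j$. After passing to a
subsequence, we may therefore assume that for each $j$ there is an identity
neighborhood $Q_j$ of $K_{j+1}$ such that $\pi_j(W_j)$ is thin, where
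$W_j=\pi_{j+1}^{-1}(Q_j)$. Thus each of the sets
\[ T_{j,n}=\pi_j(W_j)\cup\big\{\pi_j(q(a_i))^{\pm1}:1\leq i\leq n\big\} \]
is thin in $K_j$. By recursion on $j$, and for fixed $j$ on $n$, choose a base
$(O_{j,n})_{n\in\nn}$ of symmetric open identity neighborhoods of $K_j$ so that
\begin{enumerate}
\item[(a)] $O_{j+1,n}\subseteq Q_j\cap p_j^{-1}(O_{j,n})$,
\item[(b)] $O_{j,n+1}O_{j,n+1}\subseteq O_{j,n}$, and
\item[(c)] $gO_{j,n+1}g^{-1}\subseteq O_{j,n}$ for every $g\in T_{j,n}$.
\end{enumerate}
The sets $V_{j,n}=\pi_j^{-1}(O_{j,n})$ form a base at the identity of $G$.
Properties (F1) and (F2) follow from (a) and (b). By (a) we also have
$V_{j+1,0}\subseteq W_j$. Hence $\pi_j(q(A_{j,n}))\subseteq T_{j,n}$, and (F3)
follows from (c).
\end{proof}


\section{Lengths on the free product of all filtrations}

\subsection{Definitions and statements of the main results}
Let $\ccc$ be the set of all filtrations. We use its members as colors, and we
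write $U^c_{j,n}$ and $A^c_{j,n}$ for the subsets of $F$ associated with
$c\in\ccc$. As in \S 1.2, $\Gamma$ is the free product of the groups $F^c$,
$c\in\ccc$. We first specify when two colors are close.
\begin{defn}
\label{d3} Let $m\in\nn$. An $m$-condition is a formal statement
``$v\in U_{j,n}$'', where $j,n\leq m$ and $v$ is a product of at most $m$
symbols taken from the variables $\xi_1,\dots,\xi_m$, the constants
$a_1,\dots,a_m$, and their inverses. An $m$-system is a set of $m$-conditions.
It is solvable in $c\in\ccc$ if the variables can be given values in $F$ which
make all its conditions true when $U_{j,n}$ is read as $U^c_{j,n}$.

We write $c\sim_m c'$ if the same $m$-systems are solvable in $c$ and in $c'$.
\end{defn}
There are only finitely many $m$-systems. So $\sim_m$ is an equivalence relation
with finitely many classes. Moreover, $\sim_{m+1}$ refines $\sim_m$.

For $n\in\nn$ we set
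\[ R_n=n2^{n+1} \ \text{ and } \ \phi(n)=R_n+2n. \]
By recursion on $j$, and for fixed $j$ on $n$, we fix integers $d(j,n)$ such that
\begin{enumerate}
\item[(D1)] $d(j,0)\geq j+1$, and $d(j,n)\geq d(j,n-1)+R_n(R_n+1)$ if $n\geq 1$;
\item[(D2)] $d(j+1,n)\geq d(j,\phi(n))$.
\end{enumerate}
By (D1), the numbers $d(j,n)$ increase with $n$ and
\begin{equation}
\label{ed} d(j,n)\geq\max\{j+1,\,n+1,\,R_n\}.
\end{equation}

A letter $x^c$ is called \textit{$(j,n)$-bounded} if $x\in A^c_{j,n}$. Let
$B_{j,r}\subseteq\Gamma$ be the set of all products of at most $r$ letters which
are $(j,r)$-bounded. In particular $B_{j,0}=\{1\}$. A \textit{$(j,n)$-core} is a
word of one of the following two kinds:
\begin{enumerate}
\item[(S1)] a single letter $u^c$ with $u\in U^c_{j+1,d(j,n)}$;
\item[(S2)] a word $(a_i^{-1})^c\,a_i^{c'}$ with $1\leq i\leq n$ and
$c\sim_{d(j,n)}c'$.
\end{enumerate}
All letters of a $(j,n)$-core are $(j,n)$-bounded. Let $S_{j,n}\subseteq\Gamma$
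be the set of values of the $(j,n)$-cores. The sets $B_{j,r}$ and $S_{j,n}$ are
symmetric, and $\Gamma=\bigcup_r B_{j,r}$ for every $j$. From the definitions,
(F1) and (D2) we get
\begin{equation}
\label{eincl} B_{j,r}B_{j,r'}\subseteq B_{j,r+r'}, \qquad
B_{j+1,r}\subseteq B_{j,r}, \qquad S_{j+1,n}\subseteq S_{j,\phi(n)}.
\end{equation}
\begin{defn}
\label{d4} A $j$-representation of $x\in\Gamma$ is an expression
\begin{equation}
\label{erep} x=\prod_{i=1}^{\ell} g_is_ig_i^{-1}, \qquad g_i\in B_{j,r_i},
\quad s_i\in S_{j,n_i},
\end{equation}
where $\ell$ and the $r_i,n_i$ are specified members of $\nn$. Its cost is
$\sum_{i=1}^{\ell}2^{r_i-n_i}$. We let $M_j(x)$ be the infimum of the set
consisting of the number $1$ and the costs of all $j$-representations of $x$.
\end{defn}
The following observation will be used twice.
\begin{fact}
\label{count} Suppose that the representation \textup{(\ref{erep})} has cost less
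than $2^{-k}$, where $k\in\nn$. Then $n_i>r_i+k$ for every $i$. Moreover, for
every $n\in\nn$ at most $2^n$ indices $i$ satisfy $n_i\leq n$.
\end{fact}
Indeed, each term of the cost is less than $2^{-k}$, and each index with
$n_i\leq n$ contributes at least $2^{-n}$.
\begin{lem}
\label{easy} For every $j\in\nn$ the following hold.
\begin{enumerate}
\item[(i)] $M_j$ is a length, and $M_j(gxg^{-1})\leq 2^rM_j(x)$ for all
$g\in B_{j,r}$ and $x\in\Gamma$. In particular, $M_j$ defines a group topology
on $\Gamma$.
\item[(ii)] This topology is separable.
\item[(iii)] If $c\in\ccc$ and $u\in U^c_{j+1,d(j,n)}$, then $M_j(u^c)\leq2^{-n}$.
\end{enumerate}
\end{lem}
\begin{proof}
Representations can be inverted and concatenated, so $M_j$ is a length. By
(\ref{eincl}), conjugating a representation by an element of $B_{j,r}$ multiplies
its cost by $2^r$. This gives (i). Every element of $S_{j,n}$ has a representation
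of cost $2^{-n}$, which gives (iii).

For (ii), choose a countable set $\ccc_0\subseteq\ccc$ which meets every class
of every relation $\sim_m$. Let $\Lambda$ be the countable subgroup generated by
the $F^c$ with $c\in\ccc_0$. Given $c\in\ccc$ and $n\geq i\geq 1$, there is
$c'\in\ccc_0$ with $c\sim_{d(j,n)}c'$, and then
$M_j\big((a_i^c)^{-1}a_i^{c'}\big)\leq 2^{-n}$. So the closure of $\Lambda$ is a
subgroup containing every $a_i^c$. Hence it equals $\Gamma$.
\end{proof}
We can now state the two results of this section. The first is a converse to
Lemma \ref{easy}(iii).
\begin{thm}
\label{lower} Let $j,k\in\nn$, $c_0\in\ccc$ and $h\in F$. If
$M_j(h^{c_0})<2^{-k}$, then $h\in U^{c_0}_{j,k}$.
\end{thm}
The second says that the unit ball of $M_{j+1}$ is thin with respect to $M_j$.
\begin{thm}
\label{thin} Let $j\in\nn$, and let $g\in\Gamma$ satisfy $M_{j+1}(g)<1$. Then for
every $n\in\nn$ and every $x\in\Gamma$ we have
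\[ M_j(gxg^{-1})\leq 2^{1-n}+2^{R_n}M_j(x). \]
\end{thm}
In \S 3.2 we develop two operations on words which are needed for Theorem
\ref{lower}. Both theorems are proved in \S 3.3.

\subsection{Deleting and recoloring letters} Throughout this subsection
$j\in\nn$ is fixed. A word is called \textit{$p$-trivial} if it has a partition
in which the product of each block belongs to $U^c_{j,p}$, where $c$ is the
color of the block. A $p$-trivial word is $p'$-trivial for every $p'\leq p$.
\begin{lem}
\label{delete} Let $n,R,p\in\nn$ with $p\geq n+R+1$. Let $w$ be a word of at
most $R$ letters, all of them $(j,n)$-bounded, and let $z$ be an arbitrary letter
such that $wz$ is $p$-trivial. Let $w'$ be obtained from $w$ by deleting either
\begin{enumerate}
\item[($\alpha$)] one letter $u^c$ with $u\in U^c_{j,p}$, or
\item[($\beta$)] two adjacent letters $x^c\,(x^{-1})^c$.
\end{enumerate}
Then $w'z$ is $(p-R-1)$-trivial.
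\end{lem}
\begin{proof}
Let $y$ be a product of at most $R$ elements of $A^c_{j,n}$. Since $p-R\geq n$,
repeated use of (F3) gives $yU^c_{j,p}y^{-1}\subseteq U^c_{j,p-R}$. By (F2), it
follows that
\begin{equation}
\label{econj} \big(yU^c_{j,p}y^{-1}\big)\,U^c_{j,p}\subseteq U^c_{j,p-R-1}.
\end{equation}
Fix a partition which shows that $wz$ is $p$-trivial. Deleting positions from it,
and discarding empty blocks, leaves a non-crossing partition.
\medskip

\noindent \textsc{Case ($\alpha$).} The block of the deleted letter has product
$P=yuy'$, where $y$ is the product of the earlier letters of the block. These
letters belong to $w$. After the deletion the product is $yy'=(yu^{-1}y^{-1})P$,
which lies in $U^c_{j,p-R-1}$ by (\ref{econj}). The other blocks are unchanged.
\medskip

\noindent \textsc{Case ($\beta$).} If the two letters lie in the same block, then
their deletion changes no product. Suppose that they lie in different blocks $I$
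and $I'$, named so that $\min I<\min I'$, with products $P$ and $P'$. Both blocks
have color $c$. By Fact \ref{f1}(ii), we may merge them. By Fact \ref{f1}(i), the
merged block has product $yP'y'$, where $P=yy'$ and $y$ is the product of the
letters of $I$ which precede $\min I'$. These letters belong to $w$. Hence
\[ yP'y'=(yP'y^{-1})P\in U^c_{j,p-R-1} \]
by (\ref{econj}). The two letters now lie in the same block, and we delete them
as before.
\end{proof}
A \textit{cell of level $m$} is a word of the form
\[ z_1\cdots z_r\;s\;z_r^{-1}\cdots z_1^{-1}, \]
where $r<m$, the letters $z_1,\dots,z_r$ are $(j,m)$-bounded, and $s$ is a
$(j,m)$-core. Here the inverse of a letter $x^c$ is the letter $(x^{-1})^c$. We
call $z_1,\dots,z_r$ the \textit{stem letters}. A cell of level $m$ has at most
$2m$ letters, all of them $(j,m)$-bounded.

Let $k\leq n$. A \textit{$(k,n)$-admissible word} is a concatenation of cells,
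with specified levels in $\{k+1,\dots,n\}$, such that for every $m$ at most $2^m$
of the cells have level at most $m$. Such a word has at most $2n\cdot2^n=R_n$
letters, and they are all $(j,n)$-bounded. The only $(k,k)$-admissible word is the
empty one.
\begin{lem}
\label{recolor} Let $k<n$ and set $D=d(j,n)$. Let $w$ be a $(k,n)$-admissible word
and $z$ a letter such that $wz$ is $D$-trivial. Then there is a $(k,n)$-admissible
word $w^*$ such that $w^*z$ is $D$-trivial and, in every cell of $w^*$ of level $n$
whose core is of kind \textup{(S2)}, the two letters of the core have the same color.
\end{lem}
\begin{proof}
Fix a partition which shows that $wz$ is $D$-trivial. Choose a representative of
each $\sim_D$-class, in such a way that the color of $z$ represents its own class.
Denote by $c^*$ the representative of the class of $c$.

Let $c$ be a color occurring in $w$ with $c\neq c^*$. We assign a symbol to each
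occurrence of a letter of color $c$, and we impose conditions on these symbols.
Consider a cell of $w$, of level $m$.
\begin{enumerate}
\item[(a)] Suppose that a stem letter is $x^c$ with $x\in U^c_{j+1,0}$. It receives
a new variable $\xi$, and the corresponding inverse letter of the cell receives
$\xi^{-1}$. We impose the condition $\xi\in U_{j+1,0}$.
\item[(b)] Suppose that the core is of kind (S1) and has color $c$. It receives a
new variable $\xi$, and we impose the condition $\xi\in U_{j+1,d(j,m)}$.
\item[(c)] Every other letter of color $c$ in the cell is $(a_i^{\pm1})^c$ for some
$i\leq m$. It receives the constant $a_i^{\pm1}$.
\end{enumerate}
Finally, for each block of color $c$ we impose the condition $v\in U_{j,D}$, where
$v$ is the ordered product of the symbols of the letters of the block. No such block
contains $z$, since $c\neq c^*$.

We have used at most $R_n$ variables, and each $v$ has at most $R_n$ symbols. By
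(\ref{ed}) and the inequality $d(j,m)\leq D$, these conditions form a $D$-system.
The original letters solve it in $c$. Hence it has a solution in $c^*$. We replace
each letter of color $c$ by the letter of color $c^*$ given by the value of its
symbol under this solution.

Do this for every color $c\neq c^*$ occurring in $w$, and let $w^*$ be the resulting
word. Each block of the original partition still has a single color, and the
conditions imposed on the blocks show that $w^*z$ is $D$-trivial.

It remains to check that a cell of level $m$ is transformed into a cell of level
$m$. For the stem letters, and for cores of kind (S1), this follows from (a), (b)
and (c). A core $(a_i^{-1})^{c_1}a_i^{c_2}$ of kind (S2) becomes
$(a_i^{-1})^{c_1^*}a_i^{c_2^*}$. We have
\[ c_1^*\sim_D c_1\sim_{d(j,m)}c_2\sim_D c_2^*, \]
and $\sim_D$ refines $\sim_{d(j,m)}$. So $c_1^*\sim_{d(j,m)}c_2^*$, and the new word
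is a $(j,m)$-core. If $m=n$, then $c_1\sim_D c_2$ and therefore $c_1^*=c_2^*$.
\end{proof}

\subsection{Proof of Theorem \ref{lower} and of Theorem \ref{thin}}
\begin{proof}[Proof of Theorem \ref{lower}]
Let $z$ be the letter $(h^{-1})^{c_0}$. For $n\geq k$ consider the statement
\begin{enumerate}
\item[$(*)_n$] there is a $(k,n)$-admissible word $w$ such that $wz$ is
$d(j,n)$-trivial.
\end{enumerate}
Take a $j$-representation of $h^{c_0}$ of cost less than $2^{-k}$. By Fact
\ref{count}, its $i$-th factor is the value of a cell of level $n_i>k$, and the
concatenation $w$ of these cells is $(k,n)$-admissible for all large $n$. The word
$wz$ has value $1$. So, by Fact \ref{f2}, the statement $(*)_n$ holds for all
large $n$.

We claim that $(*)_n$ implies $(*)_{n-1}$ whenever $n>k$. Let $w$ witness $(*)_n$
and set $D=d(j,n)$. By Lemma \ref{recolor}, we may assume that the core of every
cell of level $n$ in $w$ is either a letter $u^c$ with
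$u\in U^c_{j+1,D}\subseteq U^c_{j,D}$, or a word $(a_i^{-1})^ca_i^c$. Such a cell can
be removed by the deletions of Lemma \ref{delete}: we first delete the core, and then
the stem letters together with their inverses, from the inside out. Removing all cells
of level $n$ in this way takes at most $R_n$ deletions.

After $t$ deletions the word, followed by $z$, is $p_t$-trivial, where
$p_t=D-t(R_n+1)$. This follows by induction on $t$ from Lemma \ref{delete} with
$R=R_n$. The lemma applies because, for $t<R_n$, condition (D1) and (\ref{ed}) give
\[ D\geq p_t\geq d(j,n-1)+R_n+1\geq n+R_n+1. \]
The word $w'$ which remains at the end is $(k,n-1)$-admissible. Since
$D-R_n(R_n+1)\geq d(j,n-1)$, the word $w'z$ is $d(j,n-1)$-trivial. This proves the
claim.

It follows that $(*)_k$ holds. Its witness is the empty word, and so
$h^{-1}\in U^{c_0}_{j,d(j,k)}$. By (F1) and (\ref{ed}), we conclude that
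$h\in U^{c_0}_{j,k}$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thin}]
Take a $(j+1)$-representation $g=x_1\cdots x_\ell$ of cost less than $1$, where
$x_i=g_is_ig_i^{-1}$ with $g_i\in B_{j+1,r_i}$ and $s_i\in S_{j+1,n_i}$. Fix
$n\in\nn$. Call an index $i$ \textit{coarse} if $n_i\leq n$, and \textit{fine}
otherwise.

By Fact \ref{count}, there are at most $2^n$ coarse indices, and $r_i<n$ for each of
them. So, for coarse $i$, the element $x_i$ is a product of at most $2n$ letters which
are $(j+1,n)$-bounded, and hence $(j,n)$-bounded. Let $y$ be the ordered product of the
$x_i$ over all coarse $i$. For fine $i$, let $y_i$ be the ordered product of the
$x_{i'}$ over all coarse $i'<i$. Then $y$ and all the $y_i$ belong to $B_{j,R_n}$, and
\[ g=ey, \quad\text{where}\quad e=\prod_{i\text{ fine}}y_ix_iy_i^{-1}. \]

Let $i$ be fine. By (\ref{eincl}), we have $y_ig_i\in B_{j,R_n+r_i}$ and
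$s_i\in S_{j,\phi(n_i)}$. Also $\phi(n_i)=R_{n_i}+2n_i\geq R_n+n+n_i$. Therefore
\[ M_j(e)\leq\sum_{i\text{ fine}}2^{R_n+r_i-\phi(n_i)}
\leq 2^{-n}\sum_{i\text{ fine}}2^{r_i-n_i}\leq 2^{-n}. \]
By Lemma \ref{easy}(i), for every $x\in\Gamma$ we obtain
\[ M_j(gxg^{-1})\leq 2M_j(e)+M_j(yxy^{-1})\leq 2^{1-n}+2^{R_n}M_j(x). \qedhere \]
\end{proof}


\section{The main result}

We now assemble the proof of Theorem \ref{int:main}.\makeatletter
\def\@currentlabel{2}\label{int:main}\makeatother{}
Let $j\in\nn$. By Lemma \ref{easy}, the set $\{x\in\Gamma:M_j(x)=0\}$ is a normal
subgroup of $\Gamma$, and $M_j$ makes the quotient a separable metrizable group. Let
$K_j$ be its Ra\u{\i}kov completion, and let $\theta_j:\Gamma\to K_j$ be the natural
homomorphism. We keep the notation $M_j$ for the induced compatible length on $K_j$.
Set
\[ \theta=(\theta_j)_{j\in\nn}:\Gamma\to\prod_{j\in\nn}K_j
\quad\text{and}\quad H=\overline{\theta(\Gamma)}. \]
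Then $H$ is a Polish group. We verify that it has the two required properties.
\medskip

\noindent \textsc{Step 1.} \textit{The group $H$ is weakly locally SIN.} Let
$\pi_j:H\to K_j$ be the coordinate projections. Together they embed $H$ into
$\prod_jK_j$, so it suffices to show that each $\pi_j$ is thin. The set
\[ W=\big\{g\in H:M_{j+1}(\pi_{j+1}(g))<1\big\} \]
is an open identity neighborhood, and $\theta(\Gamma)\cap W$ is dense in it. Moreover,
$\theta_j(\Gamma)$ is dense in $K_j$. By Theorem \ref{thin} and continuity,
\[ M_j\big(\pi_j(g)\,x\,\pi_j(g)^{-1}\big)\leq 2^{1-n}+2^{R_n}M_j(x) \]
for all $g\in W$, $x\in K_j$ and $n\in\nn$. Given $\varepsilon>0$, choose $n$ with
$2^{1-n}<\varepsilon/2$. Then the left-hand side is less than $\varepsilon$ whenever
$g\in W$ and $M_j(x)<2^{-R_n-1}\varepsilon$. Hence $\pi_j(W)$ is thin.
\medskip

\noindent \textsc{Step 2.} \textit{Every weakly locally SIN Polish group $G$ is
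isomorphic to a closed subgroup of $H$.} Choose a homomorphism $q:F\to G$ with dense
range, and let $c\in\ccc$ be the filtration given by Proposition \ref{code}. Define a
homomorphism $\psi:F\to H$ by $\psi(x)=\theta(x^c)$. For a sequence $(x_i)$ in $F$,
the following are equivalent.
\begin{enumerate}
\item[(a)] $q(x_i)\to 1$ in $G$.
\item[(b)] For all $j,n\in\nn$ we have $x_i\in U^c_{j,n}$ for all large $i$.
\item[(c)] For every $j\in\nn$ we have $M_j(x_i^c)\to 0$.
\item[(d)] $\psi(x_i)\to 1$ in $H$.
\end{enumerate}
Indeed, (a) and (b) are equivalent by the choice of $c$, while (c) and (d) are
equivalent by the definition of $H$. Lemma \ref{easy}(iii) shows that (b) implies (c),
and Theorem \ref{lower} shows that (c) implies (b).

Applying this to constant sequences, we see that $q$ and $\psi$ have the same kernel.
So $q(x)\mapsto\psi(x)$ is a well-defined group isomorphism from $q(F)$ onto $\psi(F)$.
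By the equivalence of (a) and (d), it is a homeomorphism. It therefore extends to an
isomorphism of $G$ onto the closed subgroup $\overline{\psi(F)}$ of $H$. This proves
Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{maincor}]
By Lemma \ref{basic}, the group $H$ is CLI, has rank at most $3$, and contains all
locally SIN Polish groups and all the groups $\Diff^\infty(M)$. SIN groups are locally
SIN, and so are locally compact groups, since compact sets are thin. Banach--Lie groups
are uniformly free from small subgroups \cite{MP}, and every group with that property
is locally SIN \cite{E}; see also \cite{R}. Finally, $H$ contains $\mathrm{SL}_2(\rr)$,
so it is not SIN and its rank is exactly $3$.
\end{proof}


\end{document}
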